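\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Energy levels of thin film steady states]
{A short proof of the energy ordering of thin film steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the steady states of
\[
h_t = -(h^n h_{xxx})_x - \B (h^m h_x)_x .
\]
Laugesen and Pugh determined when a positive periodic steady state has
higher energy than the constant state and the zero contact angle droplet
of the same area. We give a short, self-contained proof of their result,
for the full range of exponents.

The main difficulty is the monotonicity of a scale invariant combination
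of period and area. We reduce it to comparing two explicit functions with
their chords. The same device proves a conjectured monotonicity for
$0<m-n\leq 2/3$, and removes a numerically checked hypothesis from the
comparison of two periodic states.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation} \label{evolve}
h_t = -(h^n h_{xxx})_x - \B (h^m h_x)_x , \qquad m,n \in \R, \quad \B>0,
\end{equation}
for the thickness $h\geq 0$ of a liquid film in which surface tension
competes with a destabilizing force. Write
\[
q := m-n+1 .
\]
Positive $X$-periodic solutions conserve their area $\int_0^X h\,dx$ and
dissipate the energy
\[
\E(h) = \int_0^X \Big[ \frac12 h_x^2 - \B H(h) \Big] dx ,
\qquad H''(y)=y^{q-1} .
\]
Hence a connection from one steady state to another can only run
downward in energy.

\subsection*{Background and goals.}
Laugesen and Pugh \cite{LP3} ranked the steady states by energy. Their
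central result \cite[Theorems 6 and 7]{LP3} is that a non-constant
positive periodic state lies above the constant state if $q<1$ or
$q\geq 2$, and above a zero contact angle droplet if also $-1<q<3$. For
$1<q<2$ the answer depends on the monotonicity of a function $E(\alpha)$
formed from the period and area.

They differentiate two normalized energies along the family of steady
states, using integral identities and differential relations from
\cite{LP2}, with separate calculations for $q=0$ and $q=-1$. The decisive
sign comes from another theorem, \cite[Theorem 11]{LP2}, which says that
$E'>0$ when $q<1$ or $q\geq 2$. Our goal is a short proof of the whole
result, including that theorem.

In later work, Cheung and Chou \cite{CC} studied the stability of
droplets. Bian \cite{Bian} deduced from the Sz.-Nagy inequality that, for
$0<q<3$, the droplet minimizes the energy among nonnegative functions in
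$H^1(\R)$ of given area. That does not give the comparison above, since
one period of a positive state, extended by zero, is not in $H^1(\R)$.

\subsection*{A sketch of the method and results.}
We keep from \cite{LP3} the plan of deforming the periodic state, through
steady states, to the constant or the droplet. We carry it out with the
action $I=\int_0^X (h')^2\,dx$, regarded as a function of the two
constants of integration in the steady state equation.
\begin{itemize}
\item The gradient of $I$ is (period, area). This gives the derivative of
the energy in one line, and leads to the two main comparisons,
Theorems~\ref{constant} and \ref{droplet}.
\item The Hessian of $I$ is an integral of the gap between a function and
its chord. If $y^{q-1}$ is strictly monotone then the Hessian has a
positive direction, and if it is also convex then the Hessian has a
negative direction. By scaling, an indefinite Hessian means exactly that
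$E'>0$ (Proposition~\ref{monotone}).
\item The same formulas yield the other two energy level results of
\cite{LP3}, one of them under a weaker hypothesis
(Theorems~\ref{two} and \ref{last}).
\end{itemize}
The entire proof of the main comparisons is in Section~\ref{mainproofs}.

The action is a classical tool for periodic waves \cite{Whitham}. Its use
as a generating function, its representation by a loop integral and the
role of its Hessian in stability theory can be found in
\cite{Johnson,JZB,BMR1}. In particular, negativity of the determinant
studied below is one of the stability hypotheses in \cite{Johnson}.
Factoring out the turning points is also standard; see for example the
asymptotic analysis in \cite{BMR2}. What we add is the determination of
the signs by chords, at every amplitude.

\subsection*{Terminology.}
A \emph{periodic state} is a non-constant, positive, periodic classical
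steady state of \eqref{evolve}. We translate it to have a minimum at
$x=0$, and write $X$ for its least period, $M$ for its area over one
period and $\mu=M/X$ for its mean. A \emph{droplet} is a steady state that
is positive on a bounded open interval, zero elsewhere, and $C^1$ up to
the endpoints. All our droplets have zero contact angle, meaning that the
slope vanishes at the endpoints.

A periodic state $h$ is \emph{energy stable} if for each nonzero
$X$-periodic $u\in H^1$ of mean zero, $\E(h+\varepsilon u)>\E(h)$ for all
small $\varepsilon>0$. It is \emph{energy unstable} if the opposite strict
inequality holds for some smooth such $u$.

\section{Relative energy levels of the steady states}

\subsection{Review of the steady states and their scaling}
Passing to the variable $\sqrt{\B}\,x$ multiplies lengths and areas by
$\sqrt{\B}$ and divides energies by $\sqrt{\B}$, so we take $\B=1$. Adding
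an affine function to $H$ does not affect comparisons at equal period and
area. We therefore normalize by $H'(1)=0$, and also by $H(0)=0$ when
$q>-1$. Then $H$ decreases on $(0,1)$ and increases to $\infty$ on
$(1,\infty)$.

Integrating the steady state equation gives $(h''+H'(h))'=Ch^{-n}$. For a
periodic state $C=0$, as one sees by integrating over a period. Hence
there are constants $c,\lambda$ with
\begin{equation} \label{ode}
h''+H'(h)=\lambda, \qquad (h')^2=W(h), \qquad
W(y):=2\big[c+\lambda y-H(y)\big].
\end{equation}
Since $W$ is strictly concave, $a=\min h$ and $b=\max h$ are simple zeros
of $W$, with $W>0$ between them. Conversely, each $(c,\lambda)$ for which
$W$ has two positive zeros determines one periodic state. These pairs form
an open set.

As in \cite{LP3}, for $0<\alpha<1$ let $k_\alpha$ be the state with
$(c,\lambda)=(H(\alpha),0)$. It has minimum $\alpha$. Denote its period and
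area by $P(\alpha)$ and $A(\alpha)$, and put
\[
E(\alpha):=P(\alpha)^{3-q}A(\alpha)^{q-1}.
\]
For $s>0$, the rescaled state
$h_{\alpha,s}(x)=s\,k_\alpha(s^{(q-1)/2}x)$ has
\begin{equation} \label{scaleW}
W(y)=2s^{q+1}\big[H(\alpha)-H(y/s)\big], \qquad \lambda=H'(s),
\end{equation}
and
\begin{equation} \label{scale}
X=s^{(1-q)/2}P, \qquad M=s^{(3-q)/2}A, \qquad
E=X^{3-q}M^{q-1}=X^2\mu^{q-1}.
\end{equation}
Every periodic state is some $h_{\alpha,s}$: take $s$ to be the maximum
point of $W$, and $\alpha=a/s$.

When $q>-1$ the value $\alpha=0$ is also allowed. It gives a droplet, with
the length of the support playing the part of the period; see
\S\ref{proofdroplet}.

\subsection{Positive periodic vs.~constant steady states}

\begin{theorem}[{\cite[Theorem 6]{LP3}}] \label{constant}
Let $h=h_{\alpha_0,s_0}$ be a periodic state with mean $\mu$.

If $q<1$ or $q\geq 2$, then $\E(h)>\E(\mu)$.

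If $q=1$, then $\E(h)=\E(\mu)$.

If $1<q<2$, then $\E(h)>\E(\mu)$ when $E'>0$ on $(\alpha_0,1)$, and
$\E(h)<\E(\mu)$ when $E'<0$ on $(\alpha_0,1)$.
\end{theorem}

Both energies are taken over one period of $h$. The proof is in
\S\ref{proofconstant}.

\subsection{Positive periodic vs.~droplet steady states}

\begin{theorem}[{\cite[Theorem 7]{LP3}}] \label{droplet}
Assume that $-1<q<1$, or that $2\leq q<3$, or that $1<q<2$ and $E'>0$ on
$(0,1)$. For each periodic state $h$ there is a zero contact angle droplet
$\hat h$ with the same area, with length $\hat X<X$, and with
$\E(\hat h)<\E(h)$.
\end{theorem}

The proof is in \S\ref{proofdroplet}. The unconditional inequalities in
both theorems rest on part (a) of the next result, which we prove in
\S\ref{proofmonotone}.

\begin{proposition} \label{monotone}
\textup{(a)} If $q<1$ or $q\geq 2$, then $E'>0$ on $(0,1)$.

\textup{(b)} If $1<q\leq 5/3$, then $E'<0$ on $(0,1)$.
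\end{proposition}

Part (a) is \cite[Theorem 11]{LP2}. Part (b) is a by-product. It is
conjectured in \cite[\S6]{LP3} for $1<q\leq 7/4$, and it makes the
conclusion $\E(h)<\E(\mu)$ unconditional when $1<q\leq 5/3$.

\subsection{The remaining comparisons}
The next two theorems, proved in Section~\ref{otherproofs}, complete the
list of energy level results in \cite{LP3}. They are not needed for
Theorems~\ref{constant} and \ref{droplet}.

\begin{theorem} \label{two}
Let $1<q<2$, and suppose that for some $\alpha_*\in(0,1)$ we have $E'<0$
on $(0,\alpha_*)$ and $E'>0$ on $(\alpha_*,1)$. Let $h_1,h_2$ be periodic
states with the same least period and the same mean $\mu$, and with
$\min h_1<\min h_2$. Then $\E(h_1)<\E(h_2)$ and $\E(\mu)<\E(h_2)$.
Moreover $h_1$ is energy stable and $h_2$ is energy unstable.
\end{theorem}

This is \cite[Theorem 9]{LP3}, except that we do not assume
$\alpha P(\alpha)^{2/(q-1)}$ is increasing. That property was checked
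numerically there, and comes out of the proof here.

\begin{theorem}[{\cite[Theorem 11]{LP3}}] \label{last}
Let $q>-1$ and $\mu,X>0$, and put $N=\mu^{q-1}X^2$. A zero contact angle
droplet $\hat h$ of area $\mu X$ and length at most $X$ exists if and only
if $N\geq E(0)$, $N=E(0)$ or $N\leq E(0)$, according as $q<3$, $q=3$ or
$q>3$.

Suppose it exists. If $q\geq 3$ then $\E(\hat h)>\E(\mu)$. If $q<3$ then
$\E(\hat h)<\E(\mu)$ precisely when
\[
N>A(0)^2\Big[\frac{3+q}{(3-q)(q+1)}\Big]^{(3-q)/q},
\]
where for $q=0$ the right side means $4\pi e^2/3$.
\end{theorem}

\section{Proofs of Theorems \ref{constant} and \ref{droplet}}
\label{mainproofs}

\subsection{The action and its derivatives}
Factor out the zeros of $W$ by writing $W=p\rho$, where
$p(y)=(y-a)(b-y)$. Then $-\rho(y)$ is the second divided difference of $W$
at $a,b,y$. Since $W''=-2y^{q-1}$, we have
\begin{equation} \label{rho}
\rho(y)=\big\langle Y^{q-1}\big\rangle, \qquad Y=t_1a+t_2b+t_3y,
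\end{equation}
where $\langle\cdot\rangle$ is the average over the triangle $t_i\geq0$,
$t_1+t_2+t_3=1$. (This is the Hermite--Genocchi formula; to check it,
perform the two integrations.) Thus $\rho$ is positive, and it inherits
strict monotonicity, convexity or concavity from $y^{q-1}$.

Regard the action $I=\int_0^X(h')^2\,dx$ as a function of $(c,\lambda)$.
Identify a direction $(\delta c,\delta\lambda)$ with the affine function
$\ell(y)=\delta c+y\,\delta\lambda$, so that the Hessian of $I$ becomes a
bilinear form $J$ on affine functions. The \emph{chord} $\phi^*$ of a
function $\phi$ is the affine function that agrees with $\phi$ at $a$
and $b$.

\begin{lemma} \label{action}
The action is smooth, with $I_c=X$ and $I_\lambda=M$, and
\begin{equation} \label{hessian}
J(\ell_1,\ell_2)=2\int_a^b\frac{\phi^*-\phi}{p^{3/2}}\,dy,
\qquad\text{where } \phi=\ell_1\ell_2\,\rho^{-3/2}.
\end{equation}
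\end{lemma}

\begin{proof}
By \eqref{rho}, $\rho$ is analytic in the right half-plane. Take a
counterclockwise ellipse in that half-plane around $[a,b]$, so close to
the interval that $\operatorname{Re}\rho>0$ on and inside it. The same
ellipse serves for all nearby $(c,\lambda)$. Put
$W^{1/2}=p^{1/2}\rho^{1/2}$, using the principal root of $\rho$ and the
branch of $p^{1/2}$ on $\mathbb C\setminus[a,b]$ that is positive on the
lower side of the cut. Since $dx=dy/\sqrt{W}$ on a half period, collapsing
the ellipse onto the cut gives
\[
I=\oint W^{1/2}\,dy, \qquad X=\oint W^{-1/2}\,dy, \qquad
M=\oint y\,W^{-1/2}\,dy .
\]
As $W\neq0$ on the ellipse, we may differentiate under the integral sign.
We get $I_c=X$, $I_\lambda=M$ and
$J(\ell_1,\ell_2)=-\oint\phi\,p^{-3/2}\,dy$. Also
$\oint\phi^*p^{-3/2}\,dy=0$, because this integrand is analytic off the
cut and is $O(|y|^{-2})$ at infinity. Add the last two equations. Since
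$(\phi^*-\phi)/p$ is analytic inside the ellipse, we may again collapse
onto the cut, obtaining \eqref{hessian}.
\end{proof}

By \eqref{ode} the energy of a periodic state is $\E=I-cX-\lambda M$. The
lemma therefore gives
\begin{equation} \label{dE}
d\E=-c\,dX-\lambda\,dM .
\end{equation}

To take limits we will use the substitution
$y=\frac{a+b}{2}-\frac{b-a}{2}\cos\theta$, which shows that
\begin{equation} \label{theta}
\int_0^X F(h)\,dx=2\int_0^\pi F(y)\,\rho(y)^{-1/2}\,d\theta
\end{equation}
for continuous $F$.

\subsection{Proof of Proposition \ref{monotone}} \label{proofmonotone}
We compute the Jacobian determinant of $(\alpha,s)\mapsto(X,M)$ at $s=1$
in two ways. The first is directly from \eqref{scale}. The second is by
the chain rule through $(c,\lambda)$, where $c_\alpha=H'(\alpha)$,
$\lambda_\alpha=0$ and $\lambda_s=1$. The result is
\[
\frac{3-q}{2}P'A+\frac{q-1}{2}PA'=H'(\alpha)\det J .
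\]
The left side equals $PAE'/(2E)$, and $H'(\alpha)<0$. So $E'$ has the sign
of $-\det J$.

(a) For these $q$, the function $\rho$ is strictly monotone and convex.
We show that $J$ is indefinite.

First let $\ell$ equal $1$ at the endpoint of $[a,b]$ where $\rho$ is
smallest, and $0$ at the other endpoint. On $(a,b)$,
\[
\phi=\ell^2\rho^{-3/2}<\ell\,(\min\rho)^{-3/2}=\phi^*,
\]
and so $J(\ell,\ell)>0$.

Next let $\ell=\rho^*$. Then $\rho\leq\ell$ by convexity, with equality at
the endpoints. Also $\ell$ is not constant, so $\ell^{1/2}$ is strictly
concave. On $(a,b)$,
\[
\phi=\ell^2\rho^{-3/2}\geq\ell^{1/2}>(\ell^{1/2})^*=\phi^*,
\]
and so $J(\ell,\ell)<0$. Hence $\det J<0$ and $E'>0$.

(b) Put $\beta=q-1\in(0,2/3]$. By \eqref{rho} and the Cauchy--Schwarz
inequality,
\[
(\rho')^2=\beta^2\langle t_3Y^{\beta-1}\rangle^2
<\beta^2\langle Y^\beta\rangle\langle t_3^2Y^{\beta-2}\rangle
=-\frac{\beta}{1-\beta}\,\rho\rho''\leq-2\rho\rho'' .
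\]
This says that $\sigma=\rho^{3/2}$ has $\sigma''<0$. Hence for every
affine $\ell\not\equiv0$,
\[
(\ell^2/\sigma)''
=2(\ell'-\ell\sigma'/\sigma)^2/\sigma-\ell^2\sigma''/\sigma^2>0 .
\]
So $\ell^2\rho^{-3/2}$ lies below its chord, $J$ is positive definite,
and $E'<0$. \qed

\subsection{Proof of Theorem \ref{constant}} \label{proofconstant}
Let $\alpha$ run from $\alpha_0$ to $1$ with the mean held at $\mu$; that
is, take $s=\mu P/A$. The energy difference is
$\Delta=\E(h_{\alpha,s})+XH(\mu)$. Since $dM=\mu\,dX$, formula \eqref{dE}
gives
\[
d\Delta=-\tfrac12W(\mu)\,dX .
\]
Here $W(\mu)>0$ because $a<\mu<b$, and $X^2=\mu^{1-q}E$. Thus
$d\Delta/d\alpha$ has the sign of $-E'$.

As $\alpha\to1$ the range of $k_\alpha$ shrinks to the point $1$, and so
$P,A\to2\pi$ by \eqref{rho} and \eqref{theta}. Hence $s\to\mu$, the period
stays bounded, and $h_{\alpha,s}\to\mu$ and $h_{\alpha,s}'\to0$ uniformly.
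Therefore $\Delta\to0$.

It follows that if $E'$ has constant sign on $(\alpha_0,1)$, then
$\Delta(\alpha_0)$ has that sign. For $q<1$ or $q\geq2$ apply
Proposition~\ref{monotone}(a). For $q=1$ we have $\rho\equiv1$, so that
$E=P^2\equiv4\pi^2$ and $\Delta\equiv0$. \qed

\subsection{Proof of Theorem \ref{droplet}} \label{proofdroplet}
We first pass to the limit $\alpha\to0$, for any $q>-1$. The maximum $b$
of $k_\alpha$ increases from $1$ to the positive zero $b_0$ of $H$ as
$\alpha$ decreases from $1$ to $0$. In \eqref{rho} we thus have
$t_2\leq Y\leq b_0$, and so $\rho$ has a positive lower bound independent
of $\alpha$. For each $\theta\in(0,\pi)$, the quotient $\rho=W/p$ converges
to its value for $W=-2H$ on $[0,b_0]$. Bounded convergence now applies in
\eqref{theta}, with $F=1$, $F=y$ and $F=\frac12W-H$. It shows that the
solution $k_0$ of $(k')^2=-2H(k)$ that rises from $0$ to $b_0$ and falls
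back has finite length, and that its length, area and energy are the
limits of those of $k_\alpha$. Because $H(0)=0$, the contact angles of
$k_0$ are zero, and extending it by zero adds no energy.

Under the hypotheses of the theorem we have $q<3$ and, using
Proposition~\ref{monotone}(a), $E'>0$ on $(0,1)$. Let $\alpha$ run from $0$
to $\alpha_0$, where $h=h_{\alpha_0,s_0}$, with the area held at $M$; that
is, take $s=(M/A)^{2/(3-q)}$. Then $X^{3-q}=M^{1-q}E$, so $dX/d\alpha>0$.
Also $c=\frac12W(0)=s^{q+1}H(\alpha)<0$ for $\alpha>0$, by \eqref{scaleW}.
Hence \eqref{dE} gives
\[
\frac{d\E}{d\alpha}=-c\,\frac{dX}{d\alpha}>0 .
\]
The droplet at $\alpha=0$ therefore has smaller length and smaller energy
than $h$. \qed

\section{Proofs of Theorems \ref{two} and \ref{last}}
\label{otherproofs}

\subsection{Proof of Theorem \ref{two}}
Now $\rho$ is strictly increasing and concave. So $\rho^{-3/2}$ lies
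strictly below its chord, while $(y-a)\rho^{-3/2}$ lies strictly above its
chord $(y-a)\rho(b)^{-3/2}$. By Lemma~\ref{action},
\begin{equation} \label{signs}
X_c=J(1,1)>0, \qquad J(y-a,1)<0 .
\end{equation}
In particular $P'=H'(\alpha)X_c<0$.

Vary $\alpha$ with the period held fixed, so that $s=(P/X)^{2/(q-1)}$, and
let a dot denote $d/d\alpha$. Then $\dot\lambda=H''(s)\dot s<0$, and
$\dot M$ has the sign of $E'$ by \eqref{scale}. From
\[
0=\dot X=(\dot c+\dot\lambda a)\,J(1,1)+\dot\lambda\,J(y-a,1)
\]
we get $\dot c+\dot\lambda a<0$. Differentiating $W(a)=0$ then gives
$W'(a)\dot a>0$. So the minimum $a=\alpha(P/X)^{2/(q-1)}$ is strictly
increasing.

The parameters of $h_1$ and $h_2$ thus satisfy $\alpha_1<\alpha_2$. Since
$M(\alpha_1)=M(\alpha_2)$, we have $\alpha_1<\alpha_*<\alpha_2$, and
$M<M(\alpha_1)$ on $(\alpha_1,\alpha_2)$. By \eqref{dE} and integration by
parts,
\[
\E(h_2)-\E(h_1)=-\int_{\alpha_1}^{\alpha_2}\lambda\dot M\,d\alpha
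=\int_{\alpha_1}^{\alpha_2}\dot\lambda\,\big[M-M(\alpha_1)\big]\,d\alpha>0 .
\]
Theorem~\ref{constant} gives $\E(h_2)>\E(\mu)$.

For stability we use the familiar slope argument (cf.~\cite{GSS,LP2}), and
treat the translation direction as in \cite{LP3}. The first variation of
$\E$ vanishes on functions of mean zero, and the second variation is
\[
Q(u)=\int_0^X\big[(u')^2-h^{q-1}u^2\big]\,dx .
\]
The even periodic function $v=\dot h$ satisfies
$v''+h^{q-1}v=\dot\lambda$. Hence $v$ is $Q$-orthogonal to all functions of
mean zero, and $Q(v)=-\dot\lambda\dot M$ has the sign of $E'$.

At $h_2$, write $1=u+tv$ with $u$ of mean zero. Then
$Q(u)=Q(1)-t^2Q(v)<0$, and so $h_2$ is energy unstable.

At $h=h_1$ we have $Q(v)<0$. Let $z=\partial h/\partial c$, with $\lambda$
fixed. Then
\[
z''+h^{q-1}z=0, \qquad z'(0)=0, \qquad h'z'-h''z=1 .
\]
The last identity shows that $z(0)<0<z(X/2)$ and that $z'>0$ at each zero
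between. So $z$ has exactly one zero $x_0$ in $[0,X/2]$. Differentiating
$h'(X/2)=0$ in $c$ and using \eqref{signs} gives $z'(X/2)>0$. For even
periodic $w\in H^1$ with $w(x_0)=0$, integration by parts yields
\[
\frac12Q(w)=\int_0^{X/2}\Big(w'-\frac{z'}{z}\,w\Big)^2dx
+\frac{z'}{z}\,w^2\,\Big|_{x=X/2}\ \geq0 .
\]
(There is no term at $x_0$, since $w^2=o(|x-x_0|)$.) In particular
$v(x_0)\neq0$. Any even $u$ of mean zero can thus be written as $w+tv$
with $w(x_0)=0$, and then $Q(u)=Q(w)-t^2Q(v)\geq0$. If equality holds then
$u=w$ vanishes on $[x_0,X/2]$ and is a multiple of $z$ on $[0,x_0]$.
Having mean zero, it vanishes identically.

On odd functions $Q\geq0$, with equality only for multiples of $h'$,
because $h'$ is a positive Dirichlet eigenfunction of $-d^2/dx^2-h^{q-1}$
on $(0,X/2)$ with eigenvalue $0$. Even and odd functions are
$Q$-orthogonal, so only the nonzero multiples $u$ of $h'$ remain. For
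these the third variation vanishes by parity, and the fourth is
$(q-1)(2-q)\int_0^Xh^{q-3}u^4\,dx>0$. Thus $h_1$ is energy stable. \qed

\subsection{Proof of Theorem \ref{last}}
This is a direct evaluation, as in \cite{LP3}. The flux constant $C$
vanishes for droplets too \cite[Theorem 2.1]{LP1}, and zero contact angle
forces $c=0$. So the droplets are the translates of the $h_{0,s}$. By
\eqref{scale}, one with area $M=\mu X$ and length $\hat X$ exists exactly
when $(\hat X/X)^{3-q}=E(0)/N$. This proves the existence claims.

We have $(k_0')^2=-2H(k_0)$ and $yH'(y)=(q+1)H(y)+y$. Multiplying
$k_0''+H'(k_0)=0$ by $k_0$ and integrating therefore gives
$\int(k_0')^2\,dx=2A(0)/(q+3)$. After rescaling, $I=2s^qM/(q+3)$. Since
$\E(\hat h)=I-H'(s)M$ and $\E(\mu)=-XH(\mu)$,
\[
\frac{\E(\hat h)-\E(\mu)}{M}=
\begin{cases}
\dfrac1q\Big[\dfrac{q-3}{q+3}\,s^q+\dfrac{\mu^q}{q+1}\Big], & q\neq0,\\[10pt]
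\log(\mu/s)-\dfrac13, & q=0 .
\end{cases}
\]
This is positive for $q\geq3$. For $q<3$, substitute
$(s/\mu)^{3-q}=N/A(0)^2$, which follows from \eqref{scale}. When $q=0$ the
threshold is $A(0)^2/e$, and the change of variable $y=e^{1-t}$ gives
$A(0)=\sqrt2\,e^{3/2}\int_0^\infty e^{-3t/2}t^{-1/2}\,dt
=2e^{3/2}\sqrt{\pi/3}$. \qed

\section{Conclusions and Future Directions}
The three comparisons involving a periodic state all come from
\eqref{dE}. One fixes the mean to reach the constant, the area to reach
the droplet, and the period to reach a second periodic state. The signs
needed along the way come from the chord formula \eqref{hessian}.

We have not settled the conjecture that $E'<0$ for $5/3<q\leq7/4$. By
\S\ref{proofmonotone} and \eqref{signs}, it is equivalent to positive
definiteness of the form \eqref{hessian} for those exponents.

The proof that $J$ is indefinite did not use the power law. It applies
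whenever $H''$ is positive, analytic, strictly monotone and convex, and
shows then that period and area are local coordinates on the set of
periodic states. This may help in ranking the steady states for more
general coefficients, a problem raised in \cite[\S6]{LP3}.

\end{document}
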